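# Counting growth types of free group automorphisms: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levitt determined which triples $(e,d,R)$ occur for an automorphism of $F_n$, where $e$ is the number of attracting laminations, $d$ is the largest degree of polynomial growth of a conjugacy class, and $R$ is the rank of the fixed subgroup. We give a short proof. The inequalities come from comparing the Euler characteristic of a train track with that of one auxiliary graph, without $\mathbf R$-trees or induction on the rank. A single construction realizes every allowed triple.

## Introduction

Let $\Sigma$ be a compact orientable surface with fundamental group $F_n$. Suppose that a homeomorphism is pseudo-Anosov on $e$ disjoint essential subsurfaces, $t$ of which are once-punctured tori. Each torus accounts for one unit of $|\chi(\Sigma)|=n-1$, and each other subsurface for at least two. Each torus also accounts for two dimensions of $H_1(\Sigma)$. So $2e-t\le n-1$ and $2t\le n$, whence $4e\le 3n-2$.

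Levitt and Lustig proved this bound for every $\alpha\in\mathrm{Aut}(F_n)$, and Levitt [10] made it part of a complete description of three invariants. The first is the number $e$ of attracting laminations. The second is the largest $d$ such that the length of some conjugacy class grows like $p^d$ under $\alpha^p$, with $d=0$ if there is no such class. The third is $R=\operatorname{rk}\operatorname{Fix}\alpha$. We write $x^+=\max(x,0)$.

**Theorem 1** (Levitt). *A pair $(e,d)$ of non-negative integers occurs for an automorphism of $F_n$ if and only if*
$$e+d\le n-1,\qquad 4e+2d\le 3n-2\quad(\le 3n-3\text{ if }d>0).$$

**Theorem 2** (Levitt). *For such a pair, an integer $R\ge0$ occurs together with $(e,d)$ if and only if*
$$e+(d-1)^++R\le n,\qquad 4e+2d+2R\le 3n+1\quad(\le 3n\text{ if }d=0).$$

We prove the two theorems together. Put
$$m=\max\bigl(d+1,\;R+(d-1)^+\bigr),\qquad \varepsilon=\min(d,1).$$
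The theorems say exactly that $(e,d,R)$ occurs in rank $n$ if and only if
$$e+m\le n\qquad\text{and}\qquad 4e+2m+\varepsilon\le 3n.\tag{$*$}$$

The proof in [10], the only one we know of, is an induction on $n$ through the point stabilizers of an invariant $\mathbf R$-tree. Their ranks are estimated with the weak attraction theorem and the surfaces attached to geometric strata, and an extra invariant is needed to make the induction close. Polynomial subgroups and an index summed over isogredience classes then control $d$ and $R$. A further induction gains the term $\varepsilon$.

We show instead that the surface computation can be done directly on a train track $f:G\to G$. Let $P$ be the graph formed by the edges of the non-exponentially growing strata and the indivisible Nielsen paths of the exponential strata. Let $\mu(P)$ be the sum of $-\chi$ over its non-contractible components. The role of the tori is played by the exponential strata which create a new component of rank 2 in the filtration. If there are $t$ of these, then
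$$m-1\;\le\;\mu(P)\;\le\;n-1-(2e-t),\qquad 2t\le n.$$
The lower bound on $\mu(P)$ comes from adding the edges of $P$ in order of degree, and the upper bound from adding them in order of height. If $2t=n$, then $P$ is a forest with loops attached, and this accounts for $\varepsilon$.

We use the completely split train tracks of Feighn and Handel [6], which refine the improved train tracks [1] used in [10]. The properties we need are listed in Section 1, and none of them involves $n$. No result of [10] is used, nor is the Scott inequality $R\le n$. The description of growth types in the appendix of [10] is a separate result, which we neither use nor reprove.

Several ideas come from earlier work. Comparing a graph of Nielsen paths with $G$, stratum by stratum, is how Bestvina and Handel proved $R\le n$ [2]. Feighn and Handel count Euler characteristics along a filtration to bound ranks of abelian subgroups [5], and they describe fixed subgroups and bound an index in a similar way [7]. The graph $P$ is a variant of graphs used by Handel and Mosher [9, Part III] and by Guerch [8]. Lemma 3.1 rests on a familiar observation, which also appears in [10, §3]. The building blocks of our examples are adapted from [10, §5], where the largest value of $R$ is realized. We assemble them so as to obtain every value.

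Section 1 collects the background. Sections 2 and 3 bound $\mu(P)$ from below and from above, and Section 4 deduces $(*)$. Section 5 contains the examples. They use a standard fact about growth rates, which is proved in an appendix.

## 1. Preliminaries

### Reduced rank

For a finite graph $K$, let $\mu(K)=\sum(\operatorname{rk}C-1)^+$, where $C$ runs over the components of $K$ and $\operatorname{rk}C$ is the rank of $\pi_1C$. *Adding an edge raises $\mu$ by 1 if both endpoints lie in non-contractible components, and leaves it unchanged otherwise.* In particular $\mu$ is monotone.

Paths and circuits are immersed. A *cycle* is an embedded circuit.

### Growth

A sequence has *degree* $j\in\mathbf N$ if it lies between two positive multiples of $p^j$. It *grows exponentially* if it is at least $c\lambda^p$ for some $c>0$ and $\lambda>1$. Its *rate* is the upper limit of its $p$-th root.

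We apply these words to an element, a conjugacy class or a path through the lengths of its iterates. Growth may be computed in any finitely generated invariant subgroup, since such a subgroup is carried by a finite graph immersed in the rose.

### Train tracks

Let $f:G\to G$ be a relative train track map [2], with filtration $\emptyset=G_0\subset G_1\subset\cdots\subset G$. Each stratum $H_i$ is exponential, non-exponentially growing (NEG), or zero. If $f$ represents a power of the outer class of $\alpha$ and its exponential strata are aperiodic, then there are exactly $e$ of them [1, §3.1].

The *height* of a path $\sigma$ is the least $i$ with $\sigma\subset G_i$, and $f_\#(\sigma)$ is its tightened image. It is a *Nielsen path* if $f_\#(\sigma)=\sigma$. We abbreviate "indivisible Nielsen path" to INP. A *splitting* of $\sigma$ is a decomposition into subpaths whose tightened iterates never cancel against one another.

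For $n\ge2$, every outer automorphism of $F_n$ has a power represented by a *CT* [6, Theorem 4.28]. This is a relative train track map with aperiodic exponential strata and the following properties. See [6, Definition 4.7, Corollary 4.19, Lemmas 4.21 and 4.25] and [9, Facts I.1.35 and I.1.42].

**(T1)** An NEG stratum is a single edge $E$ with fixed endpoints. Either $E$ is fixed, or it is oriented so that $f(E)$ splits as $E\cdot u_E$. Here $u_E$ is a non-trivial closed path of lower height, which forms a circuit and is completely split in the sense of (T4). If $u_E$ is a Nielsen path, $E$ is called *linear*. Then $u_E$ is a power of a closed Nielsen path $w_E$ which is not a proper power.

**(T2)** A Nielsen path is a concatenation of INPs and subpaths of fixed edges. The endpoints of INPs are vertices. An INP whose height is not that of an exponential stratum has the form $Ew_E^k\bar E$, with $E$ linear.

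**(T3)** If $H_i$ is exponential, there is at most one INP $\rho_i$ of height $i$, up to orientation. The paths $\rho_i$ and $\bar\rho_i$ begin with distinct oriented edges of $H_i$. At least one endpoint of $\rho_i$ lies outside $G_{i-1}$.

**(T4)** A path or circuit is *completely split* if it has a splitting into *terms*. Each term is of one of four kinds:

- an edge of an exponential or NEG stratum;
- an INP;
- an *exceptional path* $Ew^k\bar E'$, where $E,E'$ are linear and $u_E,u_{E'}$ are distinct powers of $w=w_E=w_{E'}$;
- a maximal subpath in a zero stratum.

The tightened image of a term is completely split, and every circuit has a completely split iterate.

**(T5)** A zero stratum $H_i$ is a contractible component of $G_i$. Since $f(H_i)\subset G_{i-1}$, it contains no fixed point.

### Fixed subgroups

By Dyer and Scott [3], $\operatorname{Fix}\alpha$ is a free factor of $\operatorname{Fix}\alpha^q$. Passing to a power therefore preserves $e$ and $d$ and does not decrease $m$. Also $(*)$ is clear when $n=1$. So *in Sections 2 to 4 we assume that the outer class of $\alpha$ is represented by a CT $f:G\to G$.*

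If $R\ge2$, then $\operatorname{Fix}\alpha$ is isomorphic to the group of closed Nielsen paths at some fixed point of $f$ [2, §2]. By (T2), this point may be taken to be a vertex.

## 2. The graph $P$

The graph $P$ has the same vertices as $G$. It has one edge for each NEG edge of $G$, and one edge for each $\rho_i$, joining the endpoints of $\rho_i$. By (T3), the natural map $P\to G$ is an immersion.

We identify each edge of $P$ with its image in $G$. Let $P_j$ consist of all the vertices and all the edges of degree at most $j$. Fixed edges and the $\rho_i$ have degree 0. For any other edge,
$$f_\#^p(E)=E\cdot u_E\cdot f_\#(u_E)\cdots f_\#^{p-1}(u_E).$$
So $E$ has degree $j+1$ if $u_E$ has degree $j$, and grows exponentially if $u_E$ does. In particular, linear edges have degree 1. By (T2) and induction on height, *every Nielsen path between vertices lifts to $P_1$.*

**Lemma 2.1.** *Let $\sigma$ be a completely split circuit, or a completely split path with fixed endpoints. Then $\sigma$ grows exponentially or has a degree $j$. If $j=0$, then $f_\#(\sigma)=\sigma$. If $j\ge1$, then $\sigma$ has a lift to $P_j$ which crosses an edge of degree $j$.*

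*Proof.* If some term is an edge of an exponential stratum, then $\sigma$ grows exponentially. Suppose not. Then all terms outside the zero strata have fixed endpoints, so by (T5) no term lies in a zero stratum.

An INP has degree 0 and lifts to $P_1$. An exceptional path has degree 1, lifts to $P_1$, and begins with a linear edge. A non-fixed NEG edge $E$ grows exponentially or has positive degree, by induction on height applied to $u_E$. The length of $f^p_\#(\sigma)$ is the sum of the lengths of the iterates of the terms, and the lemma follows. ∎

In particular, the edges of degree 1 are exactly the linear edges.

**Lemma 2.2.** *For $1\le j\le d$, we have $\mu(P_j)>\mu(P_{j-1})$.*

*Proof.* First, some circuit of $P_j$ crosses an edge of degree $j$. For $j=d$, apply Lemma 2.1 to a completely split circuit of degree $d$. To descend from $j+1$ to $j$, apply it to $u_E$ for an edge $E$ of degree $j+1$.

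Now build $P_j$ from $P_{j-1}$ by adding edges in order of height. When $E$ is added, $u_E$ lifts to a circuit in the graph built so far. So the terminal vertex of $E$ lies in a non-contractible component. If $\mu$ does not go up, then $E$ only attaches a tree to this component and creates no new circuit. This cannot happen at every step. ∎

For a component $C$ of $P_0$, let $\nu(C)$ be $\operatorname{rk}C$ plus the number of linear edges whose initial vertex is in $C$. Let $N=\max_C\nu(C)$.

**Lemma 2.3.** *We have $R\le\max(N,1)$ and $\mu(P_1)=\sum_C(\nu(C)-1)^+$.*

*Proof.* By (T2), a closed Nielsen path at a vertex of $C$ is made of edges of $C$ and of loops $Ew_E^k\bar E$ with $E$ starting in $C$. The group of such paths is therefore generated by $\nu(C)$ elements. This gives the first assertion.

If $\nu(C)=0$, no linear edge starts in $C$. None ends there either, as $u_E$ would be a non-trivial closed Nielsen path. So $C$ is a contractible component of $P_1$. For every other component $L$ of $P_1$, counting edges and vertices gives
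$$\operatorname{rk}L-1=\sum_{C\subset L}(\nu(C)-1),$$
and all the summands are non-negative. ∎

**Proposition 2.4.** *We have $m\le\mu(P)+1$. The inequality is strict if $d>0$ and no linear edge lies on a cycle of $P$.*

*Proof.* If $d=0$, then $m=\max(R,1)\le\mu(P_1)+1$ by Lemma 2.3. Let $d>0$. Then $\mu(P_1)>0$ by Lemma 2.2, so $N\ge2$. The two lemmas give
$$m\le N+d-1\le\mu(P_1)+d\le\mu(P)+1.$$

Suppose that equality holds throughout, so that $\mu(P_1)=N-1$, and that no linear edge lies on a cycle. We claim that *each non-contractible component of $P_1$ has a vertex at which all its loops are fixed by $f$ up to homotopy.*

Choose $C$ with $\nu(C)=N$, and let $L$ be the component of $P_1$ containing it. Each linear edge $E$ starting in $C$ separates $L$. Let $L_E$ be the side containing its terminal vertex. The graphs $L_E$ are disjoint from $C$ and from one another, and $L_E$ contains the lift of $w_E$. Hence
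$$N=\mu(P_1)+1\ \ge\ \operatorname{rk}L\ \ge\ \operatorname{rk}C+\sum_E\operatorname{rk}L_E\ \ge\ N.$$
So each $\pi_1L_E$ is cyclic, and it is generated by $w_E$ because $w_E$ is not a proper power. Moreover $\pi_1L$ is generated by $\pi_1C$ and the Nielsen loops $Ew_E\bar E$, joined to the base point within $C$. This proves the claim for $L$. Any other non-contractible component has rank 1 and its cycle lies in $P_0$, so the claim holds there too.

By the claim and Lemma 2.1, no circuit has degree 1. Thus $d\ge2$, and by Lemma 2.2 there is an edge $E$ of degree 2. The loop $u_E$ lifts to $P_1$. Join its base point, by a path $\gamma$ in $P_1$, to a vertex as in the claim. Since $f$ takes paths of $P_1$ to paths of $P_1$ up to homotopy, the loop $z=\bar\gamma\,u_E\,f(\gamma)$ is fixed up to homotopy. Then $f^p(E\gamma)\simeq E\gamma z^p$. As $\gamma$ grows at most linearly, so does $E$, a contradiction. ∎

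## 3. Bounding the rank of $P$

An exponential stratum $H_i$ lies in a single component $L$ of $G_i$, by aperiodicity. Call $H_i$ *small* if $L$ has rank 2 and $L\cap G_{i-1}$ is a (possibly empty) forest. Let $t\le e$ be the number of small strata.

**Lemma 3.1.** *If $H_i$ is exponential, then $\mu(G_i)-\mu(G_{i-1})$ equals 1 if $H_i$ is small, and is at least 2 otherwise.*

*Proof.* Some iterate of an edge of $H_i$ crosses an oriented edge of $H_i$ twice. The part from the first crossing up to the second closes up to an $i$-legal circuit $\sigma\subset L$. No edge of $H_i$ cancels when $\sigma$ is iterated [2, Lemma 5.8], so the number of such edges in $f^p_\#(\sigma)$ is unbounded.

Write $\pi_1L=A_1*\cdots*A_c*F_k$, where the $A_j$ are carried by the non-contractible components of $L\cap G_{i-1}$. Then
$$\mu(G_i)-\mu(G_{i-1})=c+k-1,$$
and $H_i$ is small exactly when $(c,k)=(0,2)$. We must exclude the other cases with $c+k\le2$.

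A power of $f$ induces an automorphism $\theta$ of $\pi_1L$ which preserves each $A_j$ up to conjugacy. If $c\ge1$, we arrange that $\theta(A_1)=A_1$.

- If $\pi_1L$ is cyclic or equal to $A_1$, the circuit $\sigma$ cannot exist.
- If $\pi_1L=A_1*\langle z\rangle$, then $\theta^p(z)\in A_1z^{\pm1}A_1$ for all $p$ [1, Lemma 3.2.1].
- If $\pi_1L=A_1*A_2$, normal forms show that $A_1$ and $gA_2g^{-1}$ generate only when $g\in A_1A_2$. So $\theta^p(A_2)\subset A_1A_2A_1$ for all $p$.

In the last two cases, the iterates of any given element are products of a bounded number of factors, each equal to $z^{\pm1}$ or lying in some $A_j$. They are therefore represented by loops crossing a bounded number of edges of $H_i$. This contradicts the choice of $\sigma$. ∎

**Proposition 3.2.** *We have $\mu(P)+2e-t\le n-1$ and $2t\le n$. If $2t=n$, no NEG edge lies on a cycle of $P$.*

*Proof.* Let $P^i$ consist of all the vertices of $P$ and the edges of height at most $i$. We follow $\mu(G_i)-\mu(P^i)$, which starts at 0 and ends at $n-1-\mu(P)$.

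At a zero stratum, $P^i=P^{i-1}$, so the difference does not decrease.

At an NEG stratum, the same edge is added to both graphs. If $\mu(P^i)$ goes up, both endpoints lie in non-contractible components of $P^{i-1}$. Since $P\to G$ is an immersion, they lie in non-contractible components of $G_{i-1}$, so $\mu(G_i)$ goes up too. Again the difference does not decrease.

At an exponential stratum, the only possible new edge of $P$ is $\rho_i$. By (T3), one of its endpoints is isolated in $P^{i-1}$, so $\mu(P^i)=\mu(P^{i-1})$. By Lemma 3.1, the difference increases by 1 if $H_i$ is small, and by at least 2 otherwise. This proves the first inequality.

The first Betti number of $G_i$ goes up by 2 at each small stratum, so $2t\le n$. If $2t=n$, it goes up nowhere else. Consider then the highest edge of a cycle of $P$. If it were an NEG edge, it would be a loop or its endpoints would be joined by a lower path, and the Betti number would go up. So it is some $\rho_i$. One endpoint of $\rho_i$ meets no lower edge, so the cycle consists of $\rho_i$ alone. ∎

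## 4. Proof of the inequalities

**Theorem 4.1.** *Every automorphism of $F_n$ satisfies $(*)$.*

*Proof.* Propositions 2.4 and 3.2 give
$$2e+m\le n+t,$$
with strict inequality if $d>0$ and $2t=n$. Since $t\le e$, we get $e+m\le n$. We also get
$$4e+2m\le 2n+2t\le 3n,$$
and one of these two inequalities is strict if $d>0$. ∎

*Remark 4.2.* The same count bounds the length of a chain $\Lambda_0\supsetneq\dots\supsetneq\Lambda_s$ of attracting laminations. The lamination of a small stratum contains no other attracting lamination, because a forest carries no leaf. So $e-t\ge s$ and $e\ge s+1$, and therefore $2s+1+m\le n$. This recovers the bound $s\le n/2-1$ of [10].

## 5. Examples

We start from a polynomially growing automorphism of $F_m$ with the required $d$ and $R$. We then glue on $e$ surfaces, and finally adjust the rank.

A *slot* is an element $x$ of a chosen basis whose image is conjugate to $x^{\pm1}$. An automorphism with invariant $d$ is *tame* if every element either grows exponentially or has iterates of length $O(p^d)$. We shall use that $\operatorname{Fix}(\alpha_1*\alpha_2)=\operatorname{Fix}\alpha_1*\operatorname{Fix}\alpha_2$, which is clear from normal forms.

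### Polynomial growth

**Lemma 5.1.** *For all $d,R\ge0$, there is a tame automorphism $\beta$ of $F_m$ with these invariants and with $m-\varepsilon$ slots.*

*Proof.* If $d=0$, take the identity of $F_R$, or the inversion of $F_1$ if $R=0$. Let $d\ge1$. We may assume $R\le2$, since adding a fixed generator raises $R$, $m$ and the number of slots by one. Then $m=d+1$.

Let $A_j=\langle a,x_1,\dots,x_j\rangle$, and define $\beta$ on $A_d$ by
$$(a,x_1)\mapsto\begin{cases}(a,\ x_1a)&\text{if }R=2,\\ (a,\ ax_1a)&\text{if }R=1,\\ (a^{-1},\ (ax_1a)^{-1})&\text{if }R=0,\end{cases}$$
$$x_j\mapsto w_jx_jw_j^{-1},\quad\text{where } w_j=x_{j-1}ax_{j-1}\qquad(2\le j\le d).$$
All generators but $x_1$ are slots. For $j\ge2$,
$$\beta^p(x_j)=W_{j,p}\,x_j\,W_{j,p}^{-1},\qquad W_{j,p}=\beta^{p-1}(w_j)\cdots\beta(w_j)\,w_j.$$
By induction on $j$, the iterates of any element of $A_j$ have length $O(p^j)$.

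We claim that $\ell_j(p)=|W_{j,p}^{-1}aW_{j,p}|$ has degree $j$. Each $\beta^i(w_j)$ contains two letters $x_{j-1}^{\pm1}$, with a word $z_i\in A_{j-2}$ between them.

- For $j\ge3$, both letters are positive and $|z_i|=\ell_{j-1}(i)$.
- For $j=2$, the word $\beta^i(w_2)$ is $x_1a^{i+1}x_1a^i$, or $a^ix_1a^{2i+1}x_1a^i$, or the latter to the power $(-1)^i$, according as $R=2,1,0$. So $|z_i|>i$.

No letter $x_{j-1}^{\pm1}$ cancels in $W_{j,p}$. Indeed, they are all positive unless $j=2$ and $R=0$, and in that case a letter $a^{\pm1}$ is left at each junction. None cancels in $W_{j,p}^{-1}aW_{j,p}$ either, since the two middle ones are separated by a conjugate of $a$ in $A_{j-2}$. Hence $\ell_j(p)\ge\sum_{i<p}|z_i|$, and the claim follows by induction.

The conjugacy class of $x_1$ has degree 1. For $d\ge2$, the class of $\beta^p(ax_d)$ has length $1+\ell_d(p)$. So $\beta$ has invariant $d$ and is tame.

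Suppose that $g\in A_j\setminus A_{j-1}$ is fixed, with $j\ge2$. Its reduced word begins with $g_0x_j^{\pm1}$, where $g_0\in A_{j-1}$. Since $\beta$ preserves $A_{j-1}$ and conjugates $x_j$ by an element of $A_{j-1}$, no letter $x_j^{\pm1}$ cancels in $\beta^p(g)$. Therefore $\beta^p(g_0)W_{j,p}=g_0$. This gives $|W_{j,p}|=O(p^{j-1})$, contrary to the claim. So $\operatorname{Fix}\beta\subset A_1$.

If $R=2$, the fixed subgroup contains $a$ and $x_1ax_1^{-1}$, and it has rank 2 by Theorem 4.1 applied to $A_1$. Otherwise $\beta^2$ acts on $A_1$ by $a\mapsto a$, $x_1\mapsto a^2x_1a^2$. It changes the initial power of $a$ in every reduced word involving $x_1$, so its fixed subgroup is $\langle a\rangle$. Thus $\operatorname{Fix}\beta$ is $\langle a\rangle$ if $R=1$ and trivial if $R=0$. ∎

### Mixed growth

Let $S$ be a torus with one boundary component or a sphere with four. The matrix $\begin{pmatrix}1&2\\2&3\end{pmatrix}$ is hyperbolic, has determinant $-1$, and is the identity mod 2. Let its powers act on $T^2$ and on $T^2/{\pm1}$, and blow up the origin or the four branch points. This gives pseudo-Anosov maps $h$ of $S$ which preserve each boundary component. We may choose whether $h$ preserves or reverses orientation, and make its dilatation $\lambda$ as large as we like.

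Recall that a closed curve, or an arc with ends on $\partial S$, grows like $\lambda^p$ under $h$ unless it can be homotoped into $\partial S$ [4]. Here lengths are minimized over homotopy classes, with endpoints free to move in $\partial S$.

**Lemma 5.2.** *Let $\alpha$ be a tame automorphism of a free group $F$, with at least one slot. It extends to a tame automorphism with the same $d$ and $R$, whose conjugacy classes have all the previous rates and a new rate greater than 1. This can be done in either of two ways:*

- *(torus) the rank goes up by 1, and one slot is lost;*
- *(sphere) the rank goes up by 2, and two slots are gained.*

*Proof.* Write $F=F''*\langle x\rangle$ with $\alpha(x)=cx^{\pm1}c^{-1}$. Identify $x$ with a boundary loop of $S$. Choose $h$ fixing the base point, with $h_*(x)=x^{\pm1}$ (the same sign) and with $\lambda$ larger than all the rates of $\alpha$. Let
$$F'=F*_{\langle x\rangle}\pi_1S=F''*\pi_1S.$$
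Define $\alpha'$ to be $\alpha$ on $F$, and $\sigma\mapsto c\,h_*(\sigma)\,c^{-1}$ on $\pi_1S$. This map is well defined and onto, so it is an automorphism. The slots other than $x$ survive. If $S$ is the sphere, its three other boundary loops form a basis of $\pi_1S$ and are slots.

An element $g\notin F$ has a normal form $g_0\sigma_1g_1\cdots\sigma_kg_k$ in the amalgam, with $k\ge1$. The $\sigma_i\in\pi_1S\setminus\langle x\rangle$ are essential arcs of $S$. In the complex obtained by gluing $S$ to a rose along $x$, any loop representing $g$ crosses $S$ along arcs homotopic to these. The automorphism $\alpha'$ takes normal forms to normal forms and replaces each $\sigma_i$ by $h_*(\sigma_i)$. So $g$ grows exponentially. Hence $\alpha'$ is tame and $\operatorname{Fix}\alpha'=\operatorname{Fix}\alpha$.

The same argument with cyclic normal forms shows that a conjugacy class meeting neither $F$ nor $\pi_1S$ grows exponentially. A class meeting $\pi_1S$ is periodic or has rate $\lambda$, and the second case occurs. A class meeting $F$ grows as it did before. So $d$ is unchanged. ∎

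### Optimality

**Theorem 5.3.** *Every triple $(e,d,R)$ satisfying $(*)$ occurs for an automorphism of $F_n$.*

*Proof.* Let $n_0\le n$ be the least rank in which the triple satisfies $(*)$. In rank $m+e+k$, the conditions $(*)$ read
$$k\ge0,\qquad e-k\le(m-\varepsilon)+2k.$$
They hold for $k=e$, so $n_0=m+e+k$ with $0\le k\le e$.

Start from Lemma 5.1, which provides $m-\varepsilon\ge1$ slots. Glue $k$ spheres and then $e-k$ tori. The displayed inequality says that there are enough slots. We obtain a tame automorphism $\alpha$ of a free group of rank $m+2k+(e-k)=n_0$, with invariants $d$ and $R$.

Its conjugacy classes have $e$ distinct rates greater than 1, so it has at least $e$ attracting laminations by Lemma 6.1 below. If it had more, Theorem 4.1 would show that $(e,d,R)$ satisfies $(*)$ in rank $n_0-1$. So it has exactly $e$.

If $n>n_0$, consider $\alpha*\iota$, where $\iota$ inverts each generator of $F_{n-n_0}$. The fixed subgroup is unchanged. So is $d$, because $\alpha$ is tame and the length of a conjugacy class meeting neither factor is the sum of the lengths of its syllables.

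To see that $e$ is unchanged, represent an even power $\alpha^q$ by a relative train track map on a graph $G$, with aperiodic exponential strata. Attach an edge $E$ from a new vertex $v$ to $G$. Map it to $Eu$, with the path $u\subset G$ chosen so that the automorphism induced at $v$ is $\alpha^q$. Then add $n-n_0$ fixed loops at $v$. The result is a relative train track map for $(\alpha*\iota)^q$ with the same exponential strata. ∎

Theorems 4.1 and 5.3 together prove Theorems 1 and 2.

## 6. Appendix: Growth rates

The following fact is well known (compare [10] and [11]).

**Lemma 6.1.** *Conjugacy classes have at most $e$ distinct rates greater than 1.*

*Proof.* Passing to a power raises all rates to that power, so we may use a CT. Call a term *basic* if it is an edge or lies in a zero stratum. There are finitely many basic terms. Let the matrix $M$ record how often each occurs, in either direction, as a term in the image of each other.

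When the terms are ordered by height, $M$ is block triangular. Its diagonal blocks are zero matrices, the matrix $(1)$, and the $e$ irreducible transition matrices of the exponential strata. (The image of an edge of an exponential stratum $H_i$ is $i$-legal, so it does not contain $\rho_i$, and all its edges in $H_i$ are terms.)

Let the vector $y$ count the basic terms of a completely split circuit $\sigma$. Then $f^p_\#(\sigma)$ has $\|M^py\|_1$ basic terms. It has $O\bigl(1+\sum_{q<p}\|M^qy\|_1\bigr)$ other terms, which are INPs and exceptional paths of length $O(p)$. So if the rate of $\sigma$ exceeds 1, it is the rate of $\|M^py\|_1$. By Perron–Frobenius theory, this is the spectral radius of one of the $e$ transition matrices. ∎
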